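\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\hp}{\operatorname{hg}}
\newcommand{\HP}{\operatorname{HG}}
\newcommand{\SHP}{\operatorname{SHG}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A Short Proof of the Structure Theorem for\\ Critical Random Non-Uniform Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a random non-uniform hypergraph, the first components with several cycles
appear in a narrow window around a critical excess.
De Panafieu determined the joint limit law, in this window,
of the numbers of such components of each excess.
We give a short and self-contained proof of his theorem,
for hypergraphs and for simple hypergraphs.
We count only one subfamily of hypergraphs, whose generating function is a product.
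A Cauchy--Schwarz inequality reduces its asymptotics to dominated convergence,
and a telescoping sum shows that it carries all the probability.
The proof needs no singularity analysis, no classification of kernels
and no computer algebra.
It also removes the aperiodicity hypothesis, so uniform hypergraphs are included.
\end{abstract}


\section{Introduction}

The phase transition of random graphs, found by Erd\H{o}s and R\'enyi~\cite{ER60},
takes place when there are about $n/2$ edges on $n$ vertices.
This is when \emph{complex} components, those with at least two cycles, become likely.
Building on the work of Wright~\cite{W77} and of Flajolet, Knuth and Pittel~\cite{FKP89},
Janson, Knuth, \L{}uczak and Pittel~\cite{JKLP93} computed the limit probability
of every possible list of excesses for those components.
Noy, Ravelomanana and Ru\'e~\cite{NRR15} gave a more concise derivation
of the law of the total excess,
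taking from~\cite{LPW94} the fact that the kernel is cubic with high probability.

For uniform hypergraphs, the transition is analyzed in~\cite{KL02}.
The Brownian description of critical components due to Aldous~\cite{A97}
is extended to them in~\cite{BR12} and~\cite{Y26},
and is recovered by enumeration, for graphs, in~\cite{S26}.
De Panafieu~\cite{dP15} considered a model with one weight for each size of edge.
His main result \cite[Theorems~11 and~12]{dP15} is that, in the critical window,
the excesses of the complex components follow the same limit law as for graphs,
after a rescaling of the parameter.

That result is the subject of this paper.
Its original proof combines singular expansions of the tree function,
a theorem on coalescing saddle points~\cite{BFSS01},
a finiteness theorem for kernels based on dual hypergraphs,
and a separate enumeration of simple hypergraphs.
Components of unbounded excess are then excluded by a computer algebra calculation.
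We replace these steps by three observations.
\begin{enumerate}
\item
Lower bounds are enough, provided that they add up to~$1$.
So we only count \emph{tame} hypergraphs,
whose kernels are cubic and have long branches.
The other hypergraphs are never counted, not even approximately.
\item
After Lagrange inversion, one inequality (Lemma~\ref{th:circle})
bounds the integrand by a Gaussian on the whole circle of integration,
whatever the weights.
The contour is not split and no analytic continuation is needed.
\item
The derivative of the sum of the lower bounds,
with respect to the position in the window, telescopes.
\end{enumerate}
Besides the symbolic method and Lagrange inversion,
we use only textbook analysis, including the formulas of Stirling and Hankel.

Several ingredients come from earlier work, and we reprove those we use.
The generating functions of trees and unicyclic components,
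and the two ways to expand a node of a cubic kernel, are in~\cite{dP15};
kernels of uniform hypergraphs go back to~\cite{KL97}.
Long branches are used in~\cite{NRR15} to force simplicity.
The integral $A(y,\mu)$, its recurrences, and the choice of a circle
in the tree variable come from \cite[Section~10]{JKLP93};
the method was adapted to graphs with degree constraints in~\cite{DR18}.
The identity of Lemma~\ref{th:mass} is known,
see \cite[Section~14]{JKLP93} and \cite[Theorem~12]{dP15},
and the passage from lower bounds to limits is Scheff\'e's argument~\cite{S47}.
Our contribution is Lemma~\ref{th:circle}, which we have not found in the literature,
and the arrangement of the proof.

Section~\ref{sec:model} fixes the model and the notations.
All hypergraphs are counted in Section~\ref{sec:all},
and the tame ones in Section~\ref{sec:tame}.
Section~\ref{sec:limit} gives the limit of the ratio of those two numbers.
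The structure theorem is stated and proved in Section~\ref{sec:structure}.


\section{The Model and its Critical Window} \label{sec:model}

Let $(\omega_j)_{j \geq 2}$ be a bounded sequence of nonnegative reals, not all zero, and let
\[
  \Omega(t) = \sum_{j \geq 2} \omega_j \frac{t^j}{j!}.
\]
A \emph{hypergraph} on $\{1,\ldots,n\}$ is a finite multiset of edges,
each edge $e$ being a multiset of $|e| \geq 2$ vertices.
It is \emph{simple} if no edge is repeated and no edge repeats a vertex.
Its \emph{excess} is $\sum_e (|e|-1) - n$.

An \emph{ordering} of a hypergraph with $m$ edges is a way to write it
as a sequence of $m$ sequences of vertices.
Each ordering has weight $\frac{1}{m!} \prod_e \omega_{|e|}/|e|!$,
and the weight of the hypergraph is the sum of the weights of its orderings.
The \emph{number} of hypergraphs in a family means their total weight.
We write $\HP_{n,k}$ for the hypergraphs with $n$ vertices and excess $k$,
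drawn with probability proportional to their weight, and $\hp_{n,k}$ for their number.
Conditioning on simplicity gives the model $\SHP_{n,k}$.
These are the two models of~\cite{dP15}.

In an ordering, the vertices, the edges and the positions inside each edge
are all labelled, and the weights are those of exponential generating functions.
So the symbolic method for labelled structures \cite[Chapter~II]{FS09} applies,
with $z$ marking the vertices.
In particular, consider an edge with an ordered list of $q$ distinguished positions,
whose other positions each hold a structure with generating function $F$.
Its generating function is $\Omega^{(q)}(F)$.

The \emph{incidence graph} of a hypergraph has a \emph{node} for each vertex and each edge,
and a \emph{link} for each position, joining the edge to the vertex in that position.
Components and cycles are those of this bipartite multigraph,
and the excess is the number of links minus the number of nodes.
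A component is a \emph{tree}, is \emph{unicyclic} or is \emph{complex}
when its excess is $-1$, $0$ or positive, respectively.
The \emph{structure} of a hypergraph is the sequence $\br = (r_1, r_2, \ldots)$,
where $r_j$ is its number of components of excess $j$.
We always write $r = \sum_j j r_j$, and we define
\begin{equation} \label{eq:ec}
  e_r = \frac{(6r-1)!!}{(2r)!\, 6^{2r}},
  \qquad
  \sum_{j \geq 1} c_j u^j = \log \sum_{r \geq 0} e_r u^r,
  \qquad
  c_{\br} = \prod_{j \geq 1} \frac{c_j^{r_j}}{r_j!}.
\end{equation}
Here $(6r-1)!! = (6r)!/(2^{3r}(3r)!)$ counts the perfect matchings of $6r$ points.
The sum of the $c_{\br}$ over all structures with a given $r$ is $e_r$.

Set $\Psi(t) = \Omega'(t) - \Omega(t)/t$ and $\theta(t) = t\, \Omega''(t)$.
If $\Omega(t)/t = \sum_{j \geq 1} \alpha_j t^j$, then
\begin{equation} \label{eq:series}
  \Psi = \sum_j j \alpha_j t^j, \qquad
  \Omega' = \sum_j (j+1) \alpha_j t^j, \qquad
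  t \Psi' = \theta - \Psi = \sum_j j^2 \alpha_j t^j.
\end{equation}
These functions are entire, with nonnegative coefficients.
Define $\tau > 0$ by $\theta(\tau) = 1$, and let
\[
  \Lambda = \Psi(\tau), \qquad
  \gamma = \tau \theta'(\tau) = 1 + \tau^2 \Omega'''(\tau).
\]
By~\eqref{eq:series}, $0 < \Lambda \leq 1/2$ and $\tau \Psi'(\tau) = 1 - \Lambda$.

Let $\delta$ be the greatest common divisor of the $j$ with $\alpha_j > 0$.
It is assumed in~\cite{dP15} that $\delta = 1$; we allow any value.
A Laurent series $F$ in $t^\delta$ that converges on $|t| = \rho$ has constant term
\begin{equation} \label{eq:cauchy}
  [t^0] F(t) = \frac{\delta}{2\pi} \int_{-\pi/\delta}^{\pi/\delta} F(\rho e^{i\varphi})\, d\varphi.
\end{equation}
There is a constant $c > 0$ such that
\begin{equation} \label{eq:Q}
  Q_\rho(\varphi) := \sum_j \alpha_j \rho^j (1 - \cos j\varphi) \geq c\, \varphi^2
  \qquad \text{for } \rho \geq \tau/2 \text{ and } |\varphi| \leq \pi/\delta.
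\end{equation}
Indeed, $Q_\rho$ increases with $\rho$, and $Q_{\tau/2}(\varphi)/\varphi^2$
extends to a continuous positive function on this interval.

The \emph{critical window} is the range $k = (\Lambda - 1) n + x n^{2/3}$ with $x$ bounded.
We assume that $\delta$ divides $n+k$, since otherwise $\hp_{n,k} = 0$, and we put
\[
  N = n+k, \quad K = -k, \quad \lambda = \frac{N}{n}, \quad
  \eps = (\gamma n)^{-1/3}, \quad \mu_n = \frac{\gamma^{1/3} x}{1-\Lambda}.
\]
In Sections~\ref{sec:all} to~\ref{sec:limit}, $n$ tends to infinity
and $\mu_n$ tends to a real number $\mu$.
Let $\zeta > 0$ be the solution of $\Psi(\zeta) = \lambda$. Then
\begin{equation} \label{eq:window}
  \lambda = \Lambda + (1-\Lambda) \mu_n \eps, \qquad
  \zeta = \tau e^{\eps (\mu + o(1))}, \qquad
  K = (1-\lambda) n \sim (1-\Lambda) n.
\end{equation}
Both of our counts will be expressed through the function
\[
  \Phi(t) = t^{-N} (1 - \Psi(t))^K e^{n \Omega'(t)}.
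\]


\section{Counting All Hypergraphs} \label{sec:all}

The total number of hypergraphs is given by a Gaussian integral.
We write the result in a form that will cancel later.

\begin{lemma} \label{th:all}
In the critical window,
\[
  \hp_{n,k} \sim \frac{\delta}{\sqrt{2\pi n}}\, \frac{n!}{K!}\, \Phi(\zeta).
\]
\end{lemma}

\begin{proof}
Let $y$ mark $|e|-1$. One edge on $n$ given vertices has generating function
$\Omega(ny)/y$, so
\[
  \hp_{n,k} = [y^N] e^{\Omega(ny)/y} = n^N [t^0]\, t^{-N} e^{n \Omega(t)/t}.
\]
Apply~\eqref{eq:cauchy} with $\rho = \zeta$. Since $N = n \Psi(\zeta)$, this gives
\[
  \hp_{n,k} = \Big(\frac{n}{\zeta}\Big)^N e^{n \Omega(\zeta)/\zeta}\,
  \frac{\delta}{2\pi} \int_{-\pi/\delta}^{\pi/\delta}
  \exp\Big( n \sum_j \alpha_j \zeta^j (e^{ij\varphi} - 1 - ij\varphi) \Big) d\varphi.
\]
With $\varphi = u/\sqrt{n}$, the integrand tends to $e^{-(1-\Lambda)u^2/2}$
by~\eqref{eq:series}, and its modulus is at most $e^{-cu^2}$ by~\eqref{eq:Q}.
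So the integral is equivalent to $\sqrt{2\pi/((1-\Lambda)n)}$.
On the other hand, $1 - \Psi(\zeta) = K/n$ and
$n \Omega'(\zeta) = N + n\Omega(\zeta)/\zeta$, so Stirling's formula gives
\[
  \frac{n!}{K!}\, \Phi(\zeta) \sim
  \frac{1}{\sqrt{1-\Lambda}} \Big(\frac{n}{\zeta}\Big)^N e^{n \Omega(\zeta)/\zeta}.
  \qedhere
\]
\end{proof}


\section{Tame Hypergraphs} \label{sec:tame}

The \emph{core} of a component with a cycle is what remains of its incidence graph
once nodes of degree $1$ have been deleted repeatedly.
It is connected and has the same excess as the component.
The core of a complex component consists of \emph{branch nodes}, of degree at least $3$,
joined by \emph{branches}.
A branch is a path, possibly closed, whose inner nodes have degree $2$.

We call a complex component \emph{tame} if its branch nodes have degree exactly $3$
in the core, and each branch has at least three edges of the hypergraph
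among its inner nodes.
A hypergraph is tame if all its complex components are.
A repeated vertex or a repeated edge creates a cycle through at most two edges,
so tame complex components are simple.

\begin{lemma} \label{th:tame}
Define the entire functions
\[
  g(t) = (1-\Psi(t)) \big(1 + t^2 \Omega'''(t)\big)^2 \theta(t)^9,
  \qquad
  B(t) = \frac{\theta(t)}{2} + \frac{\omega_2^2 t^2}{4}.
\]
The number of tame hypergraphs in $\HP_{n,k}$ with structure $\br$ is
\begin{equation} \label{eq:tame}
  c_{\br}\, \frac{n!}{(K+r)!}\, [t^0]\, \Phi(t)\, h(t)\, (1-\theta(t))^{1/2 - 3r}
\end{equation}
with $h = g^r$. The number of those that are simple
is given by the same formula with $h = g^r e^{-B}$.
\end{lemma}

\begin{proof}
\emph{Trees.}
A rooted tree is a root and a set of edges,
each holding the root in one position and rooted trees in the others.
So its generating function satisfies $T = z e^{\Omega'(T)}$.
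Trees with a marked vertex, edge or link are counted by $T$, $\Omega(T)$ and $T\Omega'(T)$.
A tree has one more node than it has links, so unrooted trees are counted by
\[
  U = T + \Omega(T) - T\Omega'(T) = T (1 - \Psi(T)).
\]
Any other component is its core with trees attached.
A vertex of the core then contributes $T$,
and an edge with $q$ ordered links in the core contributes $\Omega^{(q)}(T)$.

\emph{Unicyclic components.}
A cycle through $\ell$ edges can be read from $\ell$ starting vertices in two directions.
So these components are counted by $V = \sum_{\ell \geq 1} \theta(T)^\ell/(2\ell)$,
and sets of them by $e^V = (1-\theta(T))^{-1/2}$.
Such a component fails to be simple exactly when $\ell = 1$,
or $\ell = 2$ and both edges have size $2$.
These two cases contribute $B(T)$ to $V$.

\emph{Complex components.}
Consider a set of tame complex components with total excess $j$.
Their cores have $2j$ branch nodes and $3j$ branches.
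Call \emph{junction} either a branch node that is a vertex,
or a branch node that is an edge together with its three neighbors in the core.
Each junction has three exits.
Once the junctions are removed, each branch leaves a \emph{chain}
of $\ell \geq 3$ edges separated by $\ell - 1$ vertices.
Junctions with ordered exits and oriented chains are counted by
\[
  J = T + T^3 \Omega'''(T)
  \qquad \text{and} \qquad
  L = \sum_{\ell \geq 3} \Omega''(T)^\ell\, T^{\ell-1} = \frac{\theta(T)^3}{T(1-\theta(T))}.
\]
Conversely, take a sequence of $2j$ junctions with ordered exits,
choose a perfect matching of the $6j$ exits,
and join each pair by a chain oriented from the earlier exit to the later one.
Every set of tame complex components with total excess $j$
arises in exactly $(2j)!\, 6^{2j}$ ways,
one for each way to order its junctions and their exits.
These sets are therefore counted by $e_j (J^2L^3)^j$.
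Taking the logarithm as in~\eqref{eq:ec},
single tame components of excess $j$ are counted by $c_j (J^2L^3)^j$.

\emph{Whole hypergraphs.}
A hypergraph with excess $-K$ and structure $\br$ has $K+r$ trees.
Hence the number we want is
\[
  c_{\br}\, \frac{n!}{(K+r)!}\, [z^n]\, U^K e^V (UJ^2L^3)^r,
  \qquad \text{where} \quad
  UJ^2L^3 = \frac{g(T)}{(1-\theta(T))^3}.
\]
For simple hypergraphs, $V$ is replaced by $V - B(T)$.
We conclude by Lagrange inversion, in the form
$[z^n] F(T) = [t^n] F(t)\, e^{n\Omega'(t)} (1-\theta(t))$.
This is the change of variable $z = t e^{-\Omega'(t)}$
in Cauchy's formula on a small circle.
\end{proof}

In both cases $h$ is a series in $t^\delta$, because $\omega_2 > 0$ forces $\delta = 1$.


\section{Tame Hypergraphs in the Critical Window} \label{sec:limit}

The power $(1-\Psi)^K$ has coefficients of both signs,
and on a circle around $0$ its modulus is larger away from the positive axis.
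The next lemma shows that the factor $e^{n\Omega'}$ more than compensates.

\begin{lemma} \label{th:circle}
For $0 < \rho \leq \min(\tau, \zeta)$ and every real $\varphi$,
\[
  |\Phi(\rho e^{i\varphi})| \leq \Phi(\rho) \exp\big( -n (1-\theta(\rho))\, Q_\rho(\varphi) \big).
\]
\end{lemma}

\begin{proof}
Write $t = \rho e^{i\varphi}$, $Q = Q_\rho(\varphi)$, $w = 1 - \Psi(\rho) \in (0,1)$ and
\[
  D = \Psi(\rho) - \Psi(t) = \sum_j j \alpha_j \rho^j (1 - e^{ij\varphi}).
\]
We have $\Re D \geq 0$, and $K \leq nw$ because $\rho \leq \zeta$.
The inequality $1+u \leq e^u$ gives
\[
  \left| \frac{1-\Psi(t)}{1-\Psi(\rho)} \right|^K
  = \left( 1 + \frac{2\Re D}{w} + \frac{|D|^2}{w^2} \right)^{K/2}
  \leq \exp\left( n \Re D + \frac{n |D|^2}{2w} \right).
\]
By~\eqref{eq:series}, $\Re\, \Omega'(t) - \Omega'(\rho) = -\Re D - Q$.
By the Cauchy--Schwarz inequality,
\[
  |D|^2 \leq \sum_j j^2 \alpha_j \rho^j \cdot \sum_j \alpha_j \rho^j |1 - e^{ij\varphi}|^2
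  = 2 \big(\theta(\rho) - \Psi(\rho)\big) Q.
\]
Therefore
\[
  \frac{|\Phi(t)|}{\Phi(\rho)}
  \leq \exp\left( \frac{n|D|^2}{2w} - nQ \right)
  \leq \exp\left( -nQ\, \frac{1-\theta(\rho)}{w} \right),
\]
and the result follows from $\theta(\rho) \leq 1$ and $w < 1$.
\end{proof}

Following~\cite{JKLP93}, we define for real $y$ and $\mu$
\[
  P(s) = \frac{s^3}{3} + \frac{\mu s^2}{2} - \frac{\mu^3}{6},
  \qquad
  A(y,\mu) = \frac{1}{2\pi i} \int_{a - i\infty}^{a + i\infty} s^{1-y} e^{P(s)}\, ds,
\]
with the principal branch of the power and $a > \max(0, -\mu/2)$. Since
\begin{equation} \label{eq:gauss}
  |e^{P(a+ib)}| = e^{P(a) - (a + \mu/2) b^2},
\end{equation}
the integral converges, does not depend on $a$,
and can be differentiated in $\mu$ under the integral sign. We set
\[
  p(\br,\mu) = \sqrt{2\pi}\, c_{\br}\, A(3r + \tfrac12, \mu).
\]

\begin{lemma} \label{th:limit}
The probability that a hypergraph of $\HP_{n,k}$ is tame with structure $\br$
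tends to $p(\br,\mu)$.
The probability that it is also simple tends to $\beta\, p(\br,\mu)$,
where $\beta = e^{-B(\tau)}$.
\end{lemma}

\begin{proof}
Put $t = \tau e^{-\eps s}$. Using $t\Psi' = \theta - \Psi$, we find
\[
  \frac{t\, \Phi'(t)}{\Phi(t)}
  = n \left( \theta - \lambda - (1-\lambda) \frac{\theta - \Psi}{1-\Psi} \right)
  = n\, \frac{(1-\theta)(\Psi - \lambda)}{1-\Psi}.
\]
Uniformly for bounded complex $s$, by~\eqref{eq:window},
\[
  \frac{1-\theta(t)}{\gamma\eps} \to s
  \qquad \text{and} \qquad
  \frac{\Psi(t) - \lambda}{\eps (1-\Psi(t))} \to -(s+\mu).
\]
As $n \gamma \eps^3 = 1$, the derivative of $\log \Phi(\tau e^{-\eps s})$ in $s$
tends to $s(s+\mu) = P'(s)$, uniformly for bounded $s$.
The point $t = \zeta$ corresponds to $s = -\mu + o(1)$, and $P(-\mu) = 0$.
Integrating from that point, we obtain
\begin{equation} \label{eq:local}
  \Phi(\tau e^{-\eps s}) / \Phi(\zeta) \to e^{P(s)}.
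\end{equation}

Take $a = |\mu| + 1$ and $\rho = \tau e^{-\eps a}$,
so that $\tau/2 \leq \rho < \min(\tau,\zeta)$ for large $n$.
With $s = a + ib$, Equation~\eqref{eq:cauchy} turns
the coefficient extraction in~\eqref{eq:tame} into
\[
  \delta\, \Phi(\zeta)\, \eps (\gamma\eps)^{1/2-3r} \cdot
  \frac{1}{2\pi} \int_{|b| \leq \pi/(\delta\eps)}
  \frac{\Phi(t)}{\Phi(\zeta)}\, h(t)
  \left( \frac{1-\theta(t)}{\gamma\eps} \right)^{1/2-3r} db.
\]
For each $b$, the integrand tends to $h(\tau)\, s^{1/2-3r} e^{P(s)}$.
We now bound its three factors on the whole range, for large $n$.

Since $n\eps^2 (1-\theta(\rho)) \to a \geq 1$,
Lemma~\ref{th:circle}, \eqref{eq:Q} and~\eqref{eq:local} give
$|\Phi(t)|/\Phi(\zeta) = \bigO(e^{-cb^2/2})$.
The entire function $h$ is bounded on $|t| \leq \tau$.
Finally, $\theta$ has nonnegative coefficients and $|1 - e^{-j\eps s}| \leq j \eps |s|$, so
\[
  \gamma\eps/2 \leq 1 - \theta(\rho) \leq |1-\theta(t)| \leq \gamma\eps |s|.
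\]
The integrand is thus $\bigO(|s|^{1/2} e^{-cb^2/2})$, and dominated convergence applies.

Because $\eps(\gamma\eps)^{1/2} = n^{-1/2}$ and $(\gamma\eps)^{-3} = n/\gamma^2$,
the quotient of~\eqref{eq:tame} by the estimate of Lemma~\ref{th:all} is
\[
  \sqrt{2\pi}\, c_{\br}\, \frac{K!}{(K+r)!} \Big( \frac{n}{\gamma^2} \Big)^r
  \Big( h(\tau)\, A(3r + \tfrac12, \mu) + o(1) \Big).
\]
It remains to use $K!/(K+r)! \sim ((1-\Lambda)n)^{-r}$ and $g(\tau) = (1-\Lambda)\gamma^2$.
\end{proof}


\section{Structure of Critical Hypergraphs} \label{sec:structure}

The limits of Lemma~\ref{th:limit} leave no probability for hypergraphs that are not tame.

\begin{lemma} \label{th:mass}
For every real $\mu$, the numbers $p(\br,\mu)$ are nonnegative and add up to~$1$.
\end{lemma}

\begin{proof}
Every real $\mu$ is the limit of $\mu_n$ for a suitable choice of $k$.
By Lemma~\ref{th:limit}, the $p(\br,\mu)$ are then limits of probabilities of disjoint events.
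So they are nonnegative, and their sum $S(\mu)$ is at most $1$.
Grouping the structures according to $r$,
\[
  S(\mu) = \sum_{r \geq 0} \sigma_r(\mu),
  \qquad
  \sigma_r(\mu) = \sqrt{2\pi}\, e_r\, A(3r + \tfrac12, \mu).
\]

We first show that $S$ is constant. Write $A_y = A(y,\mu)$.
The integral of the derivative of $s^{-y} e^{P(s)}$ vanishes,
and $\partial_\mu P = (s^2 - \mu^2)/2$. These two facts give
\[
  \mu A_y = y A_{y+2} - A_{y-1},
  \qquad
  2\, \partial_\mu A_y = A_{y-2} - \mu^2 A_y.
\]
Applying the first relation twice to $\mu^2 A_y$, we get
\[
  2\, \partial_\mu A_y = (2y-1) A_{y+1} - y(y+2) A_{y+4}.
\]
Take $y = 3r + \frac12$. By~\eqref{eq:ec},
\[
  \frac{e_{r+1}}{e_r} = \frac{(6r+1)(6r+5)}{24(r+1)} = \frac{y(y+2)}{6(r+1)},
\]
and therefore
\[
  \sigma_r' = F_r - F_{r+1},
  \qquad \text{where} \quad
  F_r = 3r \sqrt{2\pi}\, e_r\, A(3r + \tfrac32, \mu).
\]
The same ratio shows that $e_r \leq (3/2)^r r!$.
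Choosing $a = (3r)^{1/3}$ in~\eqref{eq:gauss} gives
$|A(3r+\frac32,\mu)| \leq (3r)^{-r} e^{r + \bigO(r^{2/3})}$ as $r \to \infty$.
Hence $|F_r| \leq 2^{-r} e^{\bigO(r^{2/3})}$, uniformly for bounded $\mu$.
Since $F_0 = 0$, for all real $\mu$ and $\nu$,
\[
  S(\mu) - S(\nu) = -\lim_{R \to \infty} \int_\nu^\mu F_R = 0.
\]

To find the constant, take $\mu = -a$ and integrate along $\Re s = a$,
where $P(a+ib) = -ab^2/2 - ib^3/3$. With $b = u/\sqrt{a}$,
\[
  S \geq \sigma_0(-a) = \frac{1}{\sqrt{2\pi}} \int_{-\infty}^{\infty}
  (1 + i u a^{-3/2})^{1/2}\, e^{-u^2/2 - i u^3 a^{-3/2}/3}\, du.
\]
The right side tends to $1$ as $a \to \infty$, by dominated convergence.
\end{proof}

\begin{theorem} \label{th:main}
Let $k = (\Lambda-1) n + x n^{2/3}$, with $x$ bounded and $n+k$ divisible by $\delta$,
and let $\mu_n = \gamma^{1/3} x/(1-\Lambda)$.
A random hypergraph of $\HP_{n,k}$ or $\SHP_{n,k}$ has structure $\br$
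with probability $p(\br,\mu_n) + o(1)$, where
\begin{equation} \label{eq:main}
  p(\br,\mu) = \sqrt{\frac{2\pi}{3}}\; 3^{-r} e^{-\mu^3/6}
  \prod_{j \geq 1} \frac{c_j^{r_j}}{r_j!}\,
  \sum_{\ell \geq 0} \frac{(3^{2/3}\mu/2)^\ell}{\ell!\; \Gamma(r + \frac12 - \frac{2\ell}{3})}.
\end{equation}
When $x \to 0$, and in particular when $k = (\Lambda-1)n + \bigO(n^{1/3})$,
this probability tends to
\[
  \Big(\frac43\Big)^r \frac{r!}{(2r)!} \sqrt{\frac23}\, \prod_{j \geq 1} \frac{c_j^{r_j}}{r_j!}.
\]
The absolute values of the errors, summed over all $\br$, tend to $0$.
The total excess of the complex components is bounded in probability,
and the hypergraph is tame with high probability.
\end{theorem}

\begin{proof}
We use the following form of Scheff\'e's lemma.
Let $q$ be a probability distribution on a countable set,
and let $q_n \geq 0$ have total mass at most $1$ and converge pointwise to $q$.
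Then
\[
  \sum |q_n - q| \leq 2 \sum \max(q - q_n, 0) \to 0
\]
by dominated convergence.

Passing to subsequences, we may assume that $\mu_n \to \mu$.
Let $q_n(\br,1)$ be the probability that a hypergraph of $\HP_{n,k}$
is tame, has structure $\br$ and is simple.
Let $q_n(\br,0)$ be the probability that it is tame, has structure $\br$ and is not simple.
By Lemma~\ref{th:limit}, they tend to $\beta\, p(\br,\mu)$ and $(1-\beta)\, p(\br,\mu)$.
By Lemma~\ref{th:mass}, these limits form a probability distribution.

Scheff\'e's lemma now shows that the total mass of $q_n$ tends to $1$,
so the hypergraph is tame with high probability.
It also shows that the structure and the indicator of simplicity
converge jointly, in total variation, to independent variables
with laws $p(\cdot,\mu)$ and Bernoulli$(\beta)$.
Since $\beta > 0$, conditioning on simplicity preserves both
tameness with high probability and the limit law of the structure.
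In both models, this convergence implies that $r$ is bounded in probability.
The same lemma and the continuity of $A$ allow us
to replace $p(\cdot,\mu)$ by $p(\cdot,\mu_n)$.

It remains to expand $A$ into a series.
For $a > |\mu|/2$, the function $|s^{1-y} e^{s^3/3}|\, e^{|\mu s^2|/2}$
is integrable on $\Re s = a$.
So we may expand $e^{\mu s^2/2}$ and integrate term by term:
\[
  A(y,\mu) = e^{-\mu^3/6} \sum_{\ell \geq 0} \frac{(\mu/2)^\ell}{\ell!}\, A(y - 2\ell, 0).
\]
In $A(y,0)$, bend the line into the two half-lines $a + e^{\pm i\pi/3}\, \mathbb{R}_{+}$.
This is allowed because $\Re (s^3) \leq -a (\Im s)^2$ between the two contours
when $|\Im s|$ is large.
The substitution $u = s^3/3$ then gives a Hankel contour,
which comes from $-\infty$ and returns there after circling the origin.
By Hankel's formula,
\[
  A(y,0) = \frac{1}{2\pi i} \int (3u)^{-(y+1)/3} e^u\, du
  = \frac{3^{-(y+1)/3}}{\Gamma((y+1)/3)}.
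\]
Taking $y = 3r + \frac12$ in the expansion proves~\eqref{eq:main}.
The value at $\mu = 0$ follows from $\Gamma(r+\frac12) = \sqrt{\pi}\, (2r)!/(4^r r!)$.
\end{proof}

In~\cite{dP15}, the limit is written with the function
\[
  G(\kappa,\nu;X) = \frac{1}{\kappa\pi} \sum_{\ell \geq 0} \frac{(-X)^\ell}{\ell!}
  \sin\Big( \pi \frac{1-\nu+\ell}{\kappa} \Big)\, \Gamma\Big( \frac{1-\nu+\ell}{\kappa} \Big).
\]
By the reflection formula, the series in~\eqref{eq:main} equals
$\frac32\, G\big(\frac32, \frac14 + \frac{3r}{2}; -3^{2/3}\mu/2\big)$.
So the case $\delta = 1$ of Theorem~\ref{th:main} contains Theorems~11 and~12 of that paper,
and $r = 0$ gives its critical probability of having no complex component.

For $d$-uniform hypergraphs, which the hypothesis $\delta = 1$ excludes when $d > 2$,
we have $\delta = \gamma = d-1$ and $\Lambda = 1/d$.
With $\frac{n}{d(d-1)} (1 + \nu n^{-1/3})$ edges,
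the theorem applies with $\mu_n = (d-1)^{-2/3} \nu$.


\section{Future Directions}

We have only treated the critical window.
The results of~\cite{dP15} on the subcritical and supercritical ranges are not reproved here.
The proof of Lemma~\ref{th:circle} does not use the boundedness of $x$,
so the lemma could serve for estimates that stay uniform as $x$ tends to $-\infty$.
It is also free of any constant depending on the weights,
which suggests applying it to weights that vary with~$n$.

Our argument gives no rate of convergence.
Obtaining one would require error terms in Lemma~\ref{th:limit}
that are uniform in a growing range of~$r$.


\end{document}
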